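\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\W}{\mathcal{W}}
\newcommand{\vol}{\operatorname{vol}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title{Disjoint paths and rooted minors in expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in every $\alpha$-expander on $n$ vertices, any set of at most
$c\alpha^2n/\ln n$ terminals satisfying a cut condition can be joined by vertex-disjoint
paths in any prescribed pairing. No assumption on the degrees is needed, and for fixed
$\alpha$ the order $n/\ln n$ is optimal. This is a special case of a theorem on rooted
minors in arbitrary graphs of large treewidth. As an application, we answer a question of
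Fountoulakis, K\"uhn and Osthus: every $r$-regular $(\alpha,r/2)$-expander on at least
$C(\alpha)r^3$ vertices contains a subdivision of $K_{r+1}$, and neither the factor $1/2$
nor the exponent $3$ can be lowered.
\end{abstract}
\maketitle

\section{Introduction}

Let $T$ be a set of vertices of a graph $G$ and let $H$ be a graph with vertex set $T$.
Then $H$ is a \emph{rooted minor} of $G$ if there are disjoint connected sets
$B_t\subseteq V(G)$ with $t\in B_t$, one for each $t\in T$, such that $G$ has an edge
between $B_t$ and $B_{t'}$ whenever $tt'\in E(H)$. The sets $B_t$ are the
\emph{branch sets}. We call $T$ \emph{linked} if every matching on $T$ is a rooted minor
of $G$. In this case any prescribed disjoint pairs of vertices of $T$ can be joined by
vertex-disjoint paths. For $0<\alpha\le1$, a graph on $n$ vertices is an
\emph{$\alpha$-expander} if $|N(X)|\ge\alpha|X|$ whenever $|X|\le n/2$. Here $N(X)$ is
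the set of vertices outside $X$ with a neighbour in $X$.

The problem of joining prescribed pairs in an expander goes back to Peleg and
Upfal~\cite{PU}. Following Broder, Frieze and Upfal~\cite{BFU}, Frieze~\cite{Fr} showed
that $\Omega(n/\ln n)$ pairs can be joined by edge-disjoint paths. Dragani\'c,
Krivelevich and Nenadov~\cite{DKN} obtained vertex-disjoint paths in spectral expanders.
These results require the expansion to be sufficiently strong.

For minors without roots, weak expansion is known to suffice. Fountoulakis, K\"uhn and
Osthus~\cite{FKO} found complete minors of order $\sqrt n$ in random regular graphs and
asked if expansion alone forces them. It does, as a consequence of the separator theorems
discussed below. Moreover, improving on Kleinberg and Rubinfeld~\cite{KR}, Krivelevich
and Nenadov (see~\cite{Kr}) showed that an expander contains every graph with
$cn/\ln n$ vertices and edges as a minor. Chuzhoy and Nimavat~\cite{CN} proved this for
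bounded degrees. In these problems a badly placed branch set can be abandoned, which is
impossible when the roots are prescribed. The standard tool for prescribed roots is a
lemma of Robertson and Seymour~\cite{RS}, which links them through a complete minor of
order at least $3|T|/2$. So in a graph of bounded degree it handles $O(\sqrt n)$ terminals.

Some condition on the terminals is needed, since a few vertices might cut many of them
off from the rest of the graph. Our first result says that it is enough to rule this out.

\begin{theorem}\label{thm:exp}
Let $G$ be an $\alpha$-expander on $n\ge2$ vertices and let $T$ be a set of at most
$10^{-6}\alpha^2n/\ln n$ vertices. Suppose that for every set $Z$ of fewer than $|T|$
vertices, the largest component of $G-Z$ meets $T$. Then $T$ is linked. In particular,
$T$ is linked if its vertices have pairwise distance more than $4/\alpha$.
\end{theorem}

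The order $n/\ln n$ cannot be improved. Indeed, for any constant $C$, a large cubic
expander contains $Cn/\ln n$ pairs of terminals such that all the terminals have pairwise
distance more than $4/\alpha$ and each pair is at distance $\Omega(\ln n)$. If $C$ is
large, there is no room for the paths.

Theorem~\ref{thm:exp} follows from a statement about arbitrary graphs. As in~\cite{AST},
a \emph{haven of order $w$} in $G$ is a function $\beta$ which assigns to each set $Z$ of
fewer than $w$ vertices the vertex set $\beta(Z)$ of a component of $G-Z$, so that
$\beta(Z')\subseteq\beta(Z)$ whenever $Z\subseteq Z'$. We allow $w$ to be any positive
real. For integers $w$, Seymour and Thomas~\cite{ST} proved that such a haven exists if
and only if $G$ has treewidth at least $w-1$. A set $T$ with $|T|<w$ is \emph{free} if
$\beta(Z)$ meets $T$ for every $Z$ with $|Z|<|T|$.

\begin{theorem}\label{thm:main}
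Let $k\ge d\ge1$ be integers. Let $G$ be a graph on $n$ vertices with a haven $\beta$ of
order
\[
w\ge 250\sqrt{n\cdot dk\ln(2k/d)},
\]
and let $T$ be a free set of $k$ vertices. Then every graph $H$ on $T$ with at most $dk$
edges is a rooted minor of $G$, with branch sets $B_t\subseteq\{t\}\cup\beta(T)$.
\end{theorem}

When $w=\Theta(n)$, the bound is optimal up to the constant, for every density of $H$. To
see this, note that a rooted minor is determined by marking each edge of $G$ as
contracted, kept or deleted. So at most $3^{3n/2}$ graphs on $T$ are rooted minors of a
cubic expander, while $\exp(\Omega(dk\ln(2k/d)))$ graphs on $T$ have at most $dk$ edges.

Applied to line graphs, Theorem~\ref{thm:main} gives an existence version of Frieze's
theorem for every expander. Write $\vol(S)$ for the sum of the degrees of the vertices in
$S$, and $\partial S$ for the set of edges with exactly one end in $S$.

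\begin{corollary}\label{cor:edge}
Let $0<\varphi\le1$, and let $G$ be a graph with $m\ge2$ edges such that
$|\partial S|\ge\varphi\vol(S)$ whenever $\vol(S)\le m$. Let $s_1,t_1,\dots,s_p,t_p$ be
vertices, not necessarily distinct, where $p\le10^{-6}\varphi^2m/\ln m$. Suppose that
every $S$ with $\vol(S)\le m$ contains at most $|\partial S|$ of them, counted with
multiplicity. Then there are edge-disjoint paths joining $s_i$ to $t_i$ for all $i\le p$.
\end{corollary}

Forgetting the roots, we obtain a separator theorem for every excluded graph.

\begin{corollary}\label{cor:sep}
Let $k\ge d\ge1$ be integers and let $H$ have $k$ vertices and at most $dk$ edges. Every
graph on $n$ vertices with no $H$ minor has a set of fewer than
$250\sqrt{n\cdot dk\ln(2k/d)}$ vertices whose deletion leaves no component with more than
$n/2$ vertices.
\end{corollary}

For $H=K_k$ this is the bound $O(k\sqrt n)$ conjectured by Alon, Seymour and
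Thomas~\cite{AST}. That case is not new. After work of Plotkin, Rao and Smith~\cite{PRS}
and Le~\cite{Le}, among others, it was recently proved by Lin~\cite{Lin} and by Conroy, Le
and Spalding-Jamieson~\cite{CLS}. A complete minor of the order given by those results
links $\Theta(w/\sqrt n)$ terminals by the lemma of Robertson and Seymour.
Theorem~\ref{thm:main} links the square of this number, up to a logarithmic factor.

Prescribing the roots also lets us pass from minors to subdivisions. For bounded degrees,
the only further assumption needed is connectivity.

\begin{corollary}\label{cor:top}
For all $\alpha$ and $\Delta$ there is $c>0$ such that every $\kappa$-connected
$\alpha$-expander with $n\ge2$ vertices and maximum degree at most $\Delta$ contains a
subdivision of every graph with at most $cn/\ln n$ vertices and maximum degree at most
$\kappa$.
\end{corollary}

Following~\cite{FKO}, a graph on $n$ vertices is an \emph{$(\alpha,t)$-expander} if
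$|N(X)|\ge t|X|$ whenever $|X|\le\alpha n/t$. Fountoulakis, K\"uhn and Osthus asked for
which $\alpha$, $t$ and $r$ an $r$-regular $(\alpha,t)$-expander on $n$ vertices must
contain a subdivision of $K_{r+1}$, particularly when $r$ grows with $n$. Subdivisions of
cliques of order $r-O(\lambda)$ were found in~\cite{DKN} in $(n,r,\lambda)$-graphs, for
$r$ up to a small power of $n$. The next two results locate the thresholds for $K_{r+1}$
at $t=(1/2+o(1))r$ and $n=\Theta(r^3)$.

\begin{theorem}\label{thm:clique}
For every $\alpha>0$ there are $c,C>0$ such that the following holds for all $r\ge3$.
Every $r$-regular $(\alpha,r/2)$-expander on $n$ vertices contains a subdivision of every
graph with maximum degree at most $r$ and at most $cn/(r^2+r\ln n)$ vertices. In
particular, it contains a subdivision of $K_{r+1}$ if $n\ge Cr^3$.
\end{theorem}

\begin{proposition}\label{prop:sharp}
For every $0<\eps\le1/4$ there are $\alpha>0$ and $r_0$ such that the following hold for
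$r\ge r_0$.
\begin{itemize}
\item[(i)] If $r$ is odd, there are arbitrarily large $r$-regular
$(\alpha,(1/2-\eps)r)$-expanders with no subdivision of $K_{r+1}$.
\item[(ii)] If $4$ divides $r$, there is an $r$-regular $(\alpha,(1-\eps)r)$-expander on
at least $\alpha r^3$ vertices with no subdivision of $K_{r+1}$.
\end{itemize}
\end{proposition}

We have not determined whether the logarithm in Theorem~\ref{thm:main} is needed when $w$
is much smaller than $n$.

\begin{problem}
Is there a constant $C$ such that every set of $k$ vertices which is free for a haven of
order $C(\sqrt{nk}+k\ln k)$ in a graph on $n$ vertices is linked?
\end{problem}

\section{Proofs of Theorem~\ref{thm:exp} and the corollaries}\label{sec:cor}

Suppose that for every $Z$ with $|Z|<w$ some component of $G-Z$ has more than $n/2$
vertices. Then these components form a haven of order $w$, the \emph{majority haven}. An
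$\alpha$-expander has a majority haven of order $\alpha n/4$. For if $|Z|<\alpha n/4$ and
no component of $G-Z$ has more than $n/2$ vertices, then some union $X$ of components has
$n/4\le|X|\le n/2$, which is impossible as $N(X)\subseteq Z$. We always use this haven in
an $\alpha$-expander.

\begin{lemma}\label{lem:far}
Let $T_1,\dots,T_h$ be free sets of size at most $\Delta$ in an $\alpha$-expander, at
pairwise distance more than $4\Delta/\alpha$. If their union $T$ has fewer than
$\alpha n/4$ vertices, then it is free.
\end{lemma}

\begin{proof}
Suppose that $|Z|<|T|$ and that $U:=\beta(Z)$ avoids $T$. The components of $G-U$
partition both $T$ and $N(U)\subseteq Z$. So one of them, with vertex set $A$ say,
satisfies $|S|<|A\cap T|$, where $S:=A\cap N(U)$. As $\beta(S)$ avoids $A$, the set
$A\cap T$ is not free. A subset $T'$ of a free set $T_i$ is free, since we may add
$T_i\setminus T'$ to any set separating $T'$ from the haven. Hence $A$ meets $j\ge2$ of
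the sets $T_i$.

Put $\rho:=\lfloor2\Delta/\alpha\rfloor$. The balls of radius $\rho$ around these $j$ sets
are disjoint. Since $A$ is connected, each of them contains at least $\rho+1$ vertices of
$A$. Thus $|A\setminus S|>2j\Delta/\alpha-j\Delta\ge j\Delta/\alpha$. But
$|A\setminus S|<n/2$ and $|N(A\setminus S)|\le|S|<j\Delta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
The hypothesis says that $T$ is free. Apply Theorem~\ref{thm:main} with $d=1$ and
$w=\alpha n/4$. Single vertices are free because $G$ is connected, so the last assertion
follows from Lemma~\ref{lem:far}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:edge}]
Attach a new pendant edge to $G$ for each of the $2p$ terminals. Let $G'$ be the line
graph of the resulting graph, and let $T$ be the set of pendant edges. Then $G'$ has at
most $2m$ vertices. Let $Z$ be a set of fewer than $w:=\varphi m/2$ edges. Some component
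$K$ of $G-Z$ has volume more than $m$ in $G$, as otherwise a union of components would
have volume between $m/2$ and $m$. Since $|Z|<m/2$, the component $K$ has an edge. Let
$\beta(Z)$ be the component of $G'-Z$ containing the edges of $K$. This defines a haven
of order $w$.

If $\beta(Z)$ avoids $T$, then $Z$ contains all pendant edges at $K$. It also contains
$\partial S$, where $S:=V(G)\setminus V(K)$. The cut condition for $S$ gives $|Z|\ge2p$.
So $T$ is free, and Theorem~\ref{thm:main} with $d=1$ shows that $T$ is linked in $G'$.
Disjoint paths in $G'$ yield the required edge-disjoint paths in $G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sep}]
If there is no such set, then $G$ has a majority haven of order
$w:=250\sqrt{n\cdot dk\ln(2k/d)}$. Here $w\le n$, and hence $2k<w$. Choose $U$ minimal
under inclusion such that $|U|>n/2$ and $|N(U)|\le k$, and put $T:=N(U)$. We have
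$|T|=k$, as otherwise we could replace $U$ by $\beta(T\cup\{x\})$ for any
$x\in\beta(T)\subseteq U$. If $|Z|<k$ and $\beta(Z)$ avoids $T$, then
$\beta(Z)\subseteq U$. This inclusion is proper because $|N(\beta(Z))|<k$, contrary to
the choice of $U$. So $T$ is free, and Theorem~\ref{thm:main} gives an $H$ minor.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:top}]
Let $H$ be the graph to be subdivided. As $c$ is small, we may assume that $n$ is large,
and we can greedily identify $V(H)$ with a set of vertices at pairwise distance more than
$10\Delta/\alpha$. For $x\in V(H)$, let $S_x$ be a smallest set with
$x\notin S_x\cup\beta(S_x)$. Then $|S_x|\le|N(x)|\le\Delta$. The set $S_x$ is free: if
$\beta(Z)$ avoids $S_x$, then $\beta(Z)\subseteq\beta(S_x)$, so $N(\beta(Z))$ was a
candidate for $S_x$.

Let $C_x$ be the component of $G-S_x$ containing $x$. By minimality $S_x=N(C_x)$, and by
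expansion $|C_x|\le\Delta/\alpha$. Since $G$ is $\kappa$-connected, there are $\kappa$
paths from $x$ through $C_x$ to $S_x$ which share only $x$. By Lemma~\ref{lem:far},
$T:=\bigcup_xS_x$ is free, and $\beta(T)$ avoids every $C_x$. For each edge $xy$ of $H$,
reserve one of the paths at $x$ and one at $y$, and pair their ends.
Theorem~\ref{thm:main} joins these pairs disjointly through $\beta(T)$.
\end{proof}

\section{Sketch of proof of Theorem~\ref{thm:main}}

We grow the branch sets while shrinking a set $U$ of unused vertices towards which the
haven points. As in~\cite{AST,PRS}, we give up a part of $U$ whenever it expands poorly.
More precisely, we keep $U$ at a minimum of $|N(U)|+\gamma|U|$, where $\gamma$ is of order
at most $w/n$. Then $U$ induces an expander. In those papers a branch set which loses
contact with $U$ is discarded. Our task is to ensure that this never happens.

Each branch set will have designated vertices in $N(U)$, which we call its ports. By the
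minimality of $U$ and Menger's theorem, all of $N(U)$ can be carried along disjoint paths
to the boundary of any later set $U'$. (Moving terminals across a minimum separation is
also the main step in~\cite{RS}.) So giving up a part of $U$ costs no ports, and using $s$
vertices of $U$ to join branch sets costs at most $s$ ports. The key observation is that
minimality also lets any branch set with a port acquire another one, at the price of a
single extra vertex in $N(U)$. We can therefore give every branch set $s+1$ ports before
each joining step.

The same ports make the joining steps cheap. They can be moved forward simultaneously, so
each branch set has its own share, of proportion about $1/k$, of the vertices of $U$
within distance $1/\gamma$. Any $j$ such shares can be met by a connected set of size
$O(j\ln(2k/j)/\gamma)$. Connected hitting sets also appear in Lin's
proof~\cite{Lin} of the separator conjecture, and we claim no novelty for this step
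(Lemma~\ref{lem:hit}).

\section{Notation and a concentration inequality}

\subsection{Notation}
We write $N[X]:=X\cup N(X)$. Fix a haven $\beta$ of order $w$ in $G$. Every $Z$ with
$|Z|<w$ satisfies
\begin{equation}\label{eq:size}
|\beta(Z)|\ge w-|Z|,
\end{equation}
since otherwise $\beta(Z\cup\beta(Z))$ would be defined and empty. In particular
$w\le n$. Call a set $U$ \emph{big} if $|N(U)|<w$ and $\beta(N(U))\subseteq U$. We use the
following facts.
\begin{itemize}
\item[(B1)] If $N(U)\subseteq Z$, $|Z|<w$ and $U$ meets $\beta(Z)$, then $U$ is big.
\item[(B2)] Let $X,Z,Y$ partition a big set $U$, with no edge between $X$ and $Y$. If
$|N(U)|+|Z|<w$, then $X$ or $Y$ is big. (Parts may be empty.)
\item[(B3)] If $U,U'$ are big and $|N(U)|+|N(U')|<w$, then $U\cap U'$ and $U\cup U'$ are
big, and $|N(U\cap U')|+|N(U\cup U')|\le|N(U)|+|N(U')|$.
\item[(B4)] If $T$ is free and a big set $U$ avoids $T$, then $|N(U)|\ge|T|$.
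\end{itemize}
For (B1), note that $\beta(N(U))$ contains $\beta(Z)$. So it is a component of $G-N(U)$
meeting $U$, and hence lies in $U$. For (B2) and the first part of (B3), apply (B1) with
$N(U)\cup Z$ and $N(U)\cup N(U')$ respectively. The inequality in (B3) is the
submodularity of $X\mapsto|N[X]|$. Finally, (B4) is immediate from the definitions.

\subsection{A concentration inequality}
Let $0<\gamma\le1$. We call a graph $F$ \emph{$\gamma$-robust} if
\[
|Z|\ge\gamma\bigl(|Z|+\min\{|X|,|Y|\}\bigr)
\]
whenever $X,Z,Y$ partition $V(F)$ and there is no edge between $X$ and $Y$. Such a graph
is connected. The next lemma is a standard consequence of expansion (compare~\cite{AM}).

\begin{lemma}\label{lem:conc}
Let $F$ be $\gamma$-robust. Let $f\colon V(F)\to\mathbb Z$ differ by at most $1$ along
each edge, and let $M\in\mathbb Z$ be a median of $f$. If $A\subseteq V(F)$ has size
$\theta|F|>0$, then the average of $|f-M|$ over $A$ is at most
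\[
\eta(\theta):=(2+\ln(1/\theta))/\gamma.
\]
\end{lemma}

\begin{proof}
For $i\ge1$, let $a_i\le|F|/2$ be the number of vertices with $f\ge M+i$. The level set
$Z$ on which $f=M+i$ separates the higher levels from the lower ones, so
$|Z|\ge\gamma a_i$. Thus $a_{i+1}\le(1-\gamma)a_i$. The same argument applies to $-f$, so
at most $e^{-\gamma i}|F|$ vertices have $|f-M|>i$, for each $i\ge0$. The average in
question is therefore at most
\[
\sum_{i\ge0}\min\{1,e^{-\gamma i}/\theta\}\le1+\frac{1+\ln(1/\theta)}{\gamma}
\le\eta(\theta).\qedhere
\]
\end{proof}

\subsection{Connected hitting sets}

\begin{lemma}\label{lem:hit}
Let $F$ be $\gamma$-robust and let $A_1,\dots,A_j$ be disjoint sets of $\theta|F|>0$
vertices each. Then some connected set of size at most
$1+(2j/\gamma)(3+\ln(1/(j\theta)))$ meets every $A_i$.
\end{lemma}

\begin{proof}
For $J\subseteq[j]$, let $f_J(x)$ be the least size of a connected set which contains $x$
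and meets $A_i$ for all $i\in J$. Then $f_J$ differs by at most $1$ along edges. Fix an
integer median of each $f_J$, and let $M_\ell$ be the average of these medians over all
$J$ of size $\ell$. So $M_0=1$.

Let $1\le\ell\le j$. Choose uniformly at random a set $J$ of size $\ell$, then $i\in J$,
and then $x\in A_i$. Put $J':=J\setminus\{i\}$. Since $x\in A_i$, we have
$f_J(x)=f_{J'}(x)$. Given $J$, the vertex $x$ is uniform on a set of size
$\ell\theta|F|$. Given $J'$, it is uniform on a set of size $(j-\ell+1)\theta|F|$. So
Lemma~\ref{lem:conc} gives
\[
M_\ell-\eta(\ell\theta)\le\mathbb E f_J(x)=\mathbb E f_{J'}(x)
\le M_{\ell-1}+\eta((j-\ell+1)\theta).
\]
Summing over $\ell$ and using $j!\ge(j/e)^j$, we obtain
\[
M_j\le1+2\sum_{\ell=1}^j\eta(\ell\theta)
\le1+\frac{2j}{\gamma}\Bigl(3+\ln\frac1{j\theta}\Bigr).
\]
Some vertex $x$ has $f_{[j]}(x)\le M_j$, as required.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

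\subsection{Setup}
Put
\[
\lambda:=d\ln(2k/d),\qquad \gamma:=\sqrt{k\lambda/n},\qquad s:=24\lambda/\gamma,\qquad
L:=\lfloor s\rfloor+1.
\]
Then $250\gamma n\le w\le n$. So $\gamma\le1/250$, and since $\lambda\ge\ln2$ we have
\begin{equation}\label{eq:param}
k\le k\lambda/\gamma=\gamma n\qquad\text{and}\qquad\lambda/\gamma\le L\le25\lambda/\gamma.
\end{equation}
For $U\subseteq V(G)$ let
\[
\phi(U):=|N(U)|+\gamma|U|.
\]
A big set $U$ is \emph{lean} if $|N(W)|\ge|N(U)|$ for all big $W\subseteq U$. It is
\emph{stable} if $\phi(U)<w/2$ and $\phi(W)>\phi(U)$ for all big $W\subsetneq U$. Stable
sets are lean, and by~\eqref{eq:size} they have more than $w/2$ vertices. Every big set
$U$ with $\phi(U)<w/2$ contains a stable set $U'$ with $\phi(U')\le\phi(U)$: take a
smallest one among the big subsets minimizing $\phi$.

\subsection{Lean sets and stable sets}

\begin{lemma}\label{lem:push}
Let $U$ be lean and let $U'\subseteq U$ be big, with $|N(U)|,|N(U')|<w/2$. Then there are
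disjoint paths $P_p$, one for each $p\in N(U)$, such that $P_p$ starts at $p$, ends in
$N(U')$, and has all its vertices other than $p$ in $U\setminus U'$.
\end{lemma}

\begin{proof}
The graph $G':=G[N[U]\setminus U']$ contains both $N(U)$ and $N(U')$. It suffices to find
$|N(U)|$ disjoint paths between these sets in $G'$, where paths of length $0$ are allowed.
If there are none, then by Menger's theorem some $Z$ with $|Z|<|N(U)|$ meets all paths
between them. Let $W$ consist of $U'$ and all vertices which can be reached from
$N(U')\setminus Z$ in $G'-Z$. Then $W$ avoids $N(U)$, so $W\subseteq U$ and
$N(W)\subseteq Z$. Also $\beta(Z\cup N(U'))\subseteq U'\subseteq W$, so $W$ is big by
(B1). This contradicts the leanness of $U$.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $U$ be stable.
\begin{itemize}
\item[(i)] For each $x\in U$, the set $U\setminus\{x\}$ is big and lean, and its
neighbourhood is $N(U)\cup\{x\}$.
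\item[(ii)] The graph $G[U]$ is $\gamma$-robust.
\item[(iii)] For each $\Pi\subseteq N(U)$, at least $\min\{|\Pi|/\gamma,|U|/2\}$ vertices
have distance less than $1/\gamma$ from $N(\Pi)\cap U$ in $G[U]$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $U\setminus\{x\}$ is big by (B2), and its neighbourhood lies in $N(U)\cup\{x\}$.
By stability, each of its big subsets $W$ has $|N(W)|>|N(U)|$. This proves (i).

Let $X,Z,Y$ partition $U$, with no edge between $X$ and $Y$. If $Y$ is big, then
$\phi(Y)\ge\phi(U)$ and $N(Y)\subseteq N(U)\cup Z$, so
\begin{equation}\label{eq:cut}
|Z|\ge\gamma|U\setminus Y|.
\end{equation}
The same holds with $X$ in place of $Y$. If neither is big, then $|Z|>w/2\ge\gamma n$ by
(B2). This proves (ii).

For (iii), let $Z_i$ be the set of vertices at distance $i$ from $N(\Pi)\cap U$ in $G[U]$.
We may assume that the sets $Z_i$ with $i<1/\gamma$ contain fewer than $|U|/2$ vertices in
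total. Fix such an $i$, let $X:=\bigcup_{j<i}Z_j$ and $Y:=U\setminus(X\cup Z_i)$, and
suppose that $|Z_i|<|\Pi|$. By (B2), $X$ or $Y$ is big. But
$N(Y)\subseteq(N(U)\setminus\Pi)\cup Z_i$ is smaller than $N(U)$, so $Y$ is not big.
Applying~\eqref{eq:cut} to $X$ gives $|Z_i|\ge\gamma|U|/2$. So in any case
$|Z_i|\ge\min\{|\Pi|,\gamma|U|/2\}$, and we sum over the $\lceil1/\gamma\rceil$ values
of~$i$.
\end{proof}

\subsection{Joining several branch sets}

\begin{lemma}\label{lem:tree}
Let $U$ be stable and let $\Pi_1,\dots,\Pi_j$ be disjoint subsets of $N(U)$ of size $L$,
where $1\le j\le\min\{2d,k\}$. Then there is a connected set $R\subseteq U$ with
$|R|\le s$ which contains a neighbour of each $\Pi_i$.
\end{lemma}

\begin{proof}
Let $K_i$ be the set of vertices at distance less than $1/\gamma$ from $N(\Pi_i)\cap U$ in
$G[U]$. Put $a:=\lfloor\min\{L/\gamma,|U|/(2j)\}\rfloor$. The minimum is at least $1$, so
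$a$ is at least half of it. By Lemma~\ref{lem:stable}(iii), any $\ell$ of the sets $K_i$
contain at least $\ell a$ vertices in total. So Hall's theorem gives disjoint sets
$A_i\subseteq K_i$ of size $a$. Let $\theta:=a/|U|$. By~\eqref{eq:param} we have
$L/(\gamma|U|)\ge\lambda/(\gamma^2n)=1/k$, and hence
\[
j\theta\ge\min\{j/(2k),1/4\}\ge j/(4k).
\]
Apply Lemma~\ref{lem:hit} in $G[U]$, and for each $i$ extend the resulting set by at most
$1/\gamma$ vertices to reach $N(\Pi_i)\cap U$. This gives a connected set $R$ with
\[
|R|\le\frac j\gamma\Bigl(8+2\ln\frac{4k}j\Bigr)
\le\frac{6j}\gamma\Bigl(2+\ln\frac kj\Bigr)
\le\frac{12d}\gamma\Bigl(2+\ln\frac k{2d}\Bigr)\le\frac{24\lambda}\gamma.
\]
Here we used that $y(2+\ln(k/y))$ is increasing for $0<y\le2k$, and that
$2-\ln4\le\ln2\le\ln(2k/d)$.
\end{proof}

\subsection{Building the minor}
Assign each edge of $H$ to one of its ends. Split the edges assigned to each vertex into
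as few stars as possible with at most $d$ edges each. This gives at most
$k+e(H)/d\le2k$ stars, which we will deal with one at a time.

A \emph{position} consists of a lean set $U\subseteq\beta(T)$ with $\phi(U)<w/2$ and, for
each $t\in T$, of
\begin{itemize}
\item a connected set $B_t$ with $t\in B_t\subseteq\{t\}\cup(\beta(T)\setminus U)$, these
sets being disjoint, and
\item a non-empty set $\Pi_t\subseteq B_t\cap N(U)$ of \emph{ports}.
\end{itemize}
We start with $U:=\beta(T)$ and $B_t:=\Pi_t:=\{t\}$. By (B4), $N(U)=T$ and $U$ is lean.
Also $\phi(U)\le k+\gamma n$. We use three operations. In describing them we assume that
$\phi$ stays below $w/2$, which is checked at the end.

\medskip\noindent\emph{Stabilizing.}
Choose a stable set $U'\subseteq U$ with $\phi(U')\le\phi(U)$ and apply
Lemma~\ref{lem:push}. For each port $p\in\Pi_t$, add $P_p$ to $B_t$ and replace $p$ in
$\Pi_t$ by the last vertex of $P_p$. Replace $U$ by $U'$. The result is a position in
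which $U$ is stable and each $\Pi_t$ has the same size as before.

\medskip\noindent\emph{Adding a port.}
Suppose that $U$ is stable and let $t\in T$. Choose a neighbour $x\in U$ of some port in
$\Pi_t$. Remove $x$ from $U$ and add it to both $B_t$ and $\Pi_t$. By
Lemma~\ref{lem:stable}(i), the result is a position. Now stabilize. This operation
increases $|\Pi_t|$ by one, leaves the other numbers of ports unchanged, and increases
$\phi(U)$ by at most one.

\medskip\noindent\emph{Realizing a star.}
Suppose that $U$ is stable and that $|\Pi_t|=L$ for all $t\in T$. Consider one of our
stars, with centre $v$. It has at most $\min\{2d,k\}$ vertices. So Lemma~\ref{lem:tree}
gives a connected set $R\subseteq U$ of size at most $s$ which contains a neighbour of
$\Pi_t$ for every vertex $t$ of the star. By (B2), $U\setminus R$ is big, and
$\phi(U\setminus R)\le\phi(U)+s$. Choose a stable set $U'\subseteq U\setminus R$ with
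$\phi(U')\le\phi(U)+s$, and apply Lemma~\ref{lem:push} to $U$ and $U'$.

At most $s$ of the paths $P_p$ meet $R$. Remove the corresponding ports from the sets
$\Pi_t$, leaving them in their branch sets. Since $L>s$, every $\Pi_t$ remains non-empty.
Move the other ports along their paths as above, add $R$ to $B_v$, and replace $U$ by
$U'$. The result is a position with $U$ stable, in which $B_v$ is adjacent to $B_t$ for
every leaf $t$ of the star.

\medskip
We first stabilize the initial position. Then, for each star in turn, we add ports until
every $\Pi_t$ has size $L$, and realize the star. We add $k(L-1)$ ports before the first
star and at most $s$ ports before each later one. So by~\eqref{eq:param}, at all times
\[
\phi(U)\le k+\gamma n+k(L-1)+2k\cdot2s\le(1+25+96)\gamma n<w/2.
\]
Thus all the operations can be carried out. Branch sets only grow, so at the end they
show that $H$ is a rooted minor of $G$. This completes the proof of
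Theorem~\ref{thm:main}.\qed

\section{Proofs of Theorem~\ref{thm:clique} and Proposition~\ref{prop:sharp}}

\subsection{Setup}
Let $G$ be as in Theorem~\ref{thm:clique}. Let $H$ have maximum degree at most $r$ and
$1\le h\le cn/(r^2+r\ln n)$ vertices. We may assume that $\alpha\le1$. Throughout, $c$ is
sufficiently small in terms of $\alpha$, and so $n/r^2$ is large. We use the expansion
only in the following form:
\begin{equation}\label{eq:gap}
\text{if $|N[Y]|<\alpha n/2$, then $|N(Y)|\ge r|Y|/2$.}
\end{equation}
Indeed, if $|Y|>2\alpha n/r$, then a subset of $Y$ of size $\lfloor2\alpha n/r\rfloor$
already has at least $\alpha n/2$ neighbours.

We claim that $G$ has a haven of order $w:=c_1n$, where $0<c_1\le\alpha/4$ depends only on
$\alpha$. A majority haven $\beta'$ of an induced subgraph $G[Y]$ gives a haven of $G$ of
the same order, by taking the component of $G-Z$ which contains $\beta'(Z\cap Y)$. So if
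the claim fails, then from every $G[Y]$ we can delete fewer than $w$ vertices to leave
components of size at most $|Y|/2$. Do this repeatedly to all components with more than
$\alpha n/8$ vertices. There are at most $\lceil\log_2(8/\alpha)\rceil$ rounds, each
treating at most $8/\alpha$ components. So for small $c_1$ we delete fewer than
$\alpha n/8$ vertices in total. Some union $Y$ of the remaining components has
$\alpha n/8\le|Y|\le\alpha n/4$, contradicting~\eqref{eq:gap}. Fix a haven $\beta$ of
order $w$.

Call a set $X$ \emph{good} if the sets $N[x]$, $x\in X$, are disjoint and $N(X)$ is free.
The empty set is good. We will prove the following.

\begin{lemma}\label{lem:extend}
If $X$ is good and $|X|<h$, then $X\cup\{x\}$ is good for some $x\notin X$.
\end{lemma}

Theorem~\ref{thm:clique} follows. Indeed, identify $V(H)$ with a good set $X$ of size $h$
and put $T:=N(X)$. The vertices of $X$ are isolated in $G-T$, so $\beta(T)$ avoids $X$
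by~\eqref{eq:size}. For each edge $xy$ of $H$, pair a neighbour of $x$ with a neighbour of
$y$, using each vertex of $T$ at most once. As $|T|=rh\le cn/\ln n$,
Theorem~\ref{thm:main} joins these pairs disjointly through $\beta(T)$. This gives a
subdivision of $H$. Finally, $r+1\le cn/(r^2+r\ln n)$ if $n\ge Cr^3$ and $C$ is large.

\subsection{Proof of Lemma~\ref{lem:extend}}
Let $T:=N(X)$ and $U:=\beta(T)$. We first find a big set $U^*\subseteq U$ with few
neighbours which expands well. We then choose $x$ inside $U^*$.

For $0\le i\le\lceil4/\alpha\rceil$ put $\sigma_i:=16^irh$. By the choice of $c$ we have
$10r\sigma_i<w$ for all these $i$. Let $u_i$ be the least size of a big set
$W\subseteq U$ with $|N(W)|\le\sigma_i$. Since $0<u_i\le n$, there is an
$i<\lceil4/\alpha\rceil$ with $u_{i+1}>u_i-\alpha n/4$. Fix such an $i$ and a set $W$
attaining $u_i$. Let $\W$ be the family of big sets $W'\subseteq W$ with
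$|N(W')|\le\sigma_{i+1}$. Every $W'\in\W$ satisfies $|W\setminus W'|<\alpha n/4$.

Give the vertices of $W$ weight $r/3\ge1$ and those of $N(W)$ weight $1$, and write
$\omega$ for total weight. Choose $U^*\in\W$ to minimize
\[
|N(U^*)|-\omega(N[W]\setminus N[U^*]),
\]
and put $\sigma:=|N(U^*)|$. Let $D^*:=W\setminus N[U^*]$. Then
$|N[D^*]|<\alpha n/4+\sigma_i<\alpha n/2$ and $N(D^*)\subseteq N(W)\cup N(U^*)$. So
$r|D^*|/2\le\sigma_i+\sigma$ by~\eqref{eq:gap}. Comparing $U^*$ with $W$ gives
\[
\sigma\le2\sigma_i+r|D^*|/3\le2\sigma_i+2(\sigma_i+\sigma)/3,
\]
and hence $\sigma\le8\sigma_i$. Thus every big set $W'\subseteq U^*$ with
$|N(W')|\le\sigma+\max\{\sigma,r\}$ lies in $\W$. By the choice of $U^*$, it satisfies
\begin{equation}\label{eq:pruned}
|N(W')|\ge\sigma+|N(U^*)\setminus N(W')|+\frac r3\,|U^*\setminus N[W']|.
\end{equation}

Every $S\subseteq N(U^*)$ has at least $2|S|$ neighbours in $U^*$. Otherwise
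$W':=U^*\setminus N(S)$ is big by (B2) and has $|N(W')|<\sigma+|S|$, contrary
to~\eqref{eq:pruned}. So by Hall's theorem we can assign two neighbours in $U^*$ to each
vertex of $N(U^*)$, all of them distinct. Let $M$ be the set of these $2\sigma$ vertices.

For $y\in U^*$, let $e_y$ be the number of neighbours of $y$ in $N(U^*)$. If $e_y\ge1$,
put
\[
X_y:=\{x\in N(y)\cap U^*:N(y)\cap U^*\subseteq N[x]\}.
\]
We claim that $|X_y|\le4e_y$. This is clear if $e_y\ge r/4$, so suppose that $e_y<r/4$.
Each vertex of $X_y$ has at most $e_y$ neighbours outside $N[y]$. So $y$ together with
three vertices of $X_y$ would form a set of size $4$ with at most $r+3e_y<2r$ neighbours,
contrary to~\eqref{eq:gap}. Hence $|X_y|\le2$, which proves the claim.

The sets $X_y$ therefore contain at most $4r\sigma$ vertices in total. At most
$2\sigma+3r\sigma\le4r\sigma$ vertices lie in $M$ or have a neighbour in $M\cup N(U^*)$.
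As $|U^*|\ge w-\sigma>8r\sigma$, we can choose $x\in U^*$ which is of neither kind. Note
that $N[x]\subseteq U^*\setminus M$. We next show that
\begin{equation}\label{eq:xgood}
|N(W')|\ge\sigma+r\quad\text{for every big set $W'\subseteq U^*$ with $x\notin N[W']$.}
\end{equation}

Suppose that $W'$ is a counterexample, and put
\[
Z:=N(W')\cap U^*,\qquad S:=N(U^*)\setminus N(W'),\qquad D:=U^*\setminus N[W'].
\]
Then $|N(W')|=\sigma-|S|+|Z|$, so $|Z|\le|S|+r-1$. Also $x\in D$, and $|D|\le2$
by~\eqref{eq:pruned}. All neighbours in $U^*$ of vertices of $D\cup S$ lie in $Z\cup D$.
In particular, $Z\cup D$ contains $N[x]$ and the $2|S|$ vertices of $M$ assigned to $S$.
Hence
\[
r+1+2|S|\le|Z|+|D|\le|S|+r+1.
\]
It follows that $S=\emptyset$, that $|Z|=r-1$, that $D=\{x,y\}$ for some $y\ne x$, and
that $N[x]=Z\cup D$. So $y\in N(x)$ and $N(y)\cap U^*\subseteq N[x]$. By~\eqref{eq:gap} we
have $|N(D)|\ge r>|Z|$, so $y$ has a neighbour in $N(U^*)$. Thus $x\in X_y$, a
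contradiction. This proves~\eqref{eq:xgood}.

Since $N[x]\subseteq U$, it is disjoint from $N[X]$. It remains to check that
$T\cup N(x)$ is free. Suppose that $|Z|<|T|+r$ and that $U':=\beta(Z)$ avoids
$T\cup N(x)$. The connected set $U'$ avoids $T$ and contains $\beta(Z\cup T)\subseteq U$,
so $U'\subseteq U$. Also $x\notin N[U']$, since $U'$ is connected, avoids $N(x)$ and has
more than one vertex. By (B3), \eqref{eq:xgood} and (B4),
\[
|Z|+\sigma\ge|N(U')|+|N(U^*)|\ge|N(U'\cap U^*)|+|N(U'\cup U^*)|\ge(\sigma+r)+|T|.
\]
This contradicts $|Z|<|T|+r$.\qed

\subsection{Expanders with no subdivision of $K_{r+1}$}
Both examples in Proposition~\ref{prop:sharp} use the following standard construction.

\begin{lemma}\label{lem:lift}
For every $0<\eps<1$ there are $\delta>0$ and $d_0$ such that, for all $d\ge d_0$ and
$m\ge1$, some $d$-regular bipartite graph $F$ with parts of size $dm$ satisfies
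$|N(X)|\ge(1-\eps)d|X|$ whenever $|X|\le\delta m$.
\end{lemma}

\begin{proof}
Split each part into $d$ classes of size $m$, and join every two classes in different
parts by an independent uniformly random perfect matching. Let $\delta:=(\eps/(4e))^2$.
Fix a set $X$ of $x\le\delta m$ vertices in one part and expose its $dx$ edges one at a
time. Each edge ends in a previously reached vertex with conditional probability at most
$x/(m-x)\le2x/m$. So $|N(X)|<(1-\eps/2)dx$ with probability at most
\[
\Bigl(\frac{4ex}{\eps m}\Bigr)^{\eps dx/2}\le\Bigl(\frac xm\Bigr)^{\eps dx/4}.
\]
There are at most $2(edm/x)^x$ choices of $X$. For large $d$, the probability that some
such set fails is thus at most $2\sum_{x\ge1}(ed\,\delta^{\eps d/4-1})^x<1$. If none
fails, then every set $X$ of size at most $\delta m$ has
$|N(X)|\ge(1-\eps/2)d|X|-|X|\ge(1-\eps)d|X|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
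A subdivision of $K_{r+1}$ in an $r$-regular graph uses every edge at every branch vertex.
It has only one path between any two branch vertices. Hence
\begin{itemize}
\item[($*$)] two branch vertices have at most one common neighbour which is not a branch
vertex, and none if they are adjacent.
\end{itemize}

(i) Take $F$ from Lemma~\ref{lem:lift} with $d=(r-1)/2$ and $m$ arbitrarily large. Obtain
$G$ by replacing each vertex by two adjacent twins and each edge by a $K_{2,2}$. Then $G$
is $r$-regular and has $n=4dm$ vertices. A set $X$ with $|X|\le\delta m$ comes from at
least $|X|/2$ vertices of $F$, so $|N(X)|\ge(1-\eps)d|X|\ge(1/2-\eps)r|X|$. Thus $G$ is a
$(\delta/8,(1/2-\eps)r)$-expander.

Suppose that $x$ is a branch vertex of a subdivision of $K_{r+1}$, and let $x'$ be its
twin. If $x'$ is not a branch vertex, then the path starting with $xx'$ continues to some
$y\in N(x)$. The edge $xy$ is used as well, so we get either a path from $x$ back to $x$
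or two paths between the branch vertices $x$ and $y$. Hence $x'$ is a branch vertex, and
by ($*$) so is every neighbour of $x$. So the branch vertices include a whole component
of $G$. But each component has at least $4d>r+1$ vertices.

(ii) Choose a prime $q$ with $\eps r/20\le q+1\le\eps r/8$. Let $Q$ be obtained from the
incidence graph of a projective plane of order $q$ by replacing each point and each line
by four non-adjacent copies, and each edge by a $K_{4,4}$. Put $d:=r-4(q+1)$, which is
divisible by $4$, and $m:=2(q^2+q+1)$. Then $Q$ is $(r-d)$-regular and has $4m$ vertices.
Take $F$ from Lemma~\ref{lem:lift} with $\eps/2$ in place of $\eps$, and obtain $G$ by
placing $d/4$ disjoint copies of $Q$ inside each part of $F$. Then $G$ is $r$-regular and
has $2dm=\Omega(\eps^2r^3)$ vertices. As $(1-\eps/2)d\ge(1-\eps)r$, it is a
$(\delta/4,(1-\eps)r)$-expander.

Suppose that $G$ contains a subdivision of $K_{r+1}$. There are only $d/2$ copies of $Q$,
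so one of them contains three branch vertices. By symmetry, we may assume that two of
these are copies of points. Call a point or line \emph{full} if at least three of its four
copies are branch vertices. By ($*$), a line through our two points (which may coincide)
is full. Again by ($*$), everything incident with a full point or line is full. So all
points and lines are full. This gives $3m>r+1$ branch vertices for large $r$, a
contradiction.
\end{proof}

\end{document}
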